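# Exact Rohlin towers for strongly outer actions of torsion-free amenable groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a unital, simple, separable, nuclear, stably finite, approximately divisible C\*-algebra. We prove that every strongly outer action of a countable torsion-free amenable group on $A$ has Rohlin towers of projections, with Følner shapes, that sum exactly to $1$. Nothing is assumed about traces, K-theory or the UCT. We also remove the tracial hypotheses from Matui's Rohlin theorems with cyclic towers.

## 1. Introduction

For a unital separable C\*-algebra $A$, let $A^\omega$ be its norm ultrapower and put $F(A)=A^\omega\cap A'$. Let $\alpha$ be an action of a countable group $G$ on $A$.

- $\alpha$ is *strongly outer* if, for every $g\ne1$ and every $\alpha_g$-invariant tracial state $\tau$, the extension of $\alpha_g$ to $\pi_\tau(A)''$ is outer.
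- $\alpha$ is *uniformly outer* if, for all $g\neq1$, $a\in A$ and $\varepsilon>0$, every projection is a finite sum of projections $p_i$ with $\|p_ia\alpha_g(p_i)\|<\varepsilon$.
- For $G=\mathbb Z^d$, $\alpha$ has the *cyclic Rohlin property* if, for every $m$, there is a partition of unity into projections in $F(A)$, indexed equivariantly by a finite disjoint union of sets $\mathbb Z/m_1\times\dots\times\mathbb Z/m_d$ with all $m_i\ge m$. This is the Rohlin property of [N] and [M, Definition 2.2].

### Previous results

Building on work of Kishimoto and Nakamura, Matui [M, Theorem 4.8, Corollaries 5.6 and 5.7] showed that uniform outerness implies the cyclic Rohlin property in three cases. In each, $A$ is a unital simple AH algebra with real rank zero and slow dimension growth.

1. $G=\mathbb Z$, $A$ has finitely many extremal traces, and a power of $\alpha$ is approximately inner.
2. $G=\mathbb Z^2$, $A$ is AF with a unique trace, and powers of both generators are approximately inner.
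3. $G=\mathbb Z^2$, $A$ has a unique trace, and $\alpha$ is approximately representable.

Exact towers were later obtained for $\mathbb Z^d$-actions on UHF algebras of infinite type [M2]. Szabó [Sz] obtained towers relative to a subgroup after tensoring the action with a UHF algebra. For general amenable groups, the known Rohlin theorems give towers with a remainder of small trace, or towers of positive elements; see [MS, W, GHV]. Already for $G=\mathbb Z$, Osaka and Phillips [OP, §1] left open whether the tracial Rokhlin property implies the Rokhlin property.

Recently Gardella [G], building on the equivariant $\mathcal Z$-stability theorem of [O], classified strongly outer actions of amenable groups on unital stably finite classifiable algebras. This goes far beyond the classification results of [M], so we address the Rohlin theorems. Classification transfers towers between actions with the same invariant, but it requires a model with towers for each invariant. For $G=\mathbb Z$ and AH algebras such models are indicated in [M, Remark 3.4]. I know of no earlier result giving exact towers even for all strongly outer $\mathbb Z^3$-actions on an arbitrary UHF algebra.

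### New results

In Theorems A and B, **$A$ is unital, simple, separable, nuclear, stably finite and approximately divisible.** This includes every infinite-dimensional AH algebra of the above kind [EGL].

**Theorem A.** *Let $\alpha$ be an action of a countably infinite torsion-free amenable group $G$ on $A$. The following are equivalent.*

1. *$\alpha$ is strongly outer.*
2. *$\alpha$ is uniformly outer.*
3. *There are a free action of $G$ on a zero-dimensional compact metrizable space $X$ and an equivariant unital embedding $C(X)\to F(A)$.*
4. *For every finite $K\subset G\setminus\{1\}$ and $\varepsilon>0$ there are finite sets $S_1,\dots,S_n\subset G$ and projections $e_1,\dots,e_n\in F(A)$ such that*
$$\sum_{i=1}^n\sum_{s\in S_i}\alpha_s(e_i)=1,$$
*and $|gS_i\triangle S_i|<\varepsilon|S_i|$ and $\alpha_{gs}(e_i)\alpha_s(e_i)=0$ for all $g\in K$ and $s\in S_i$.*

*For $G=\mathbb Z$ these are also equivalent to:*

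5. *For every $n$ there are projections $e,f\in F(A)$ with $\sum_{j=0}^{n-1}\alpha^j(e)+\sum_{j=0}^{n}\alpha^j(f)=1$.*

Condition (5) is the Rokhlin property of [OP, Definition 1.5]. We deduce that the tracial Rokhlin property implies it for these algebras (Corollary 5.1).

The towers in Theorem A cannot always be made cyclic (§7). The next theorem gives cyclic towers. It contains the three results of Matui, with no condition on traces.

**Theorem B.** *Let $\alpha$ be a strongly outer action of $\mathbb Z^d$ on $A$, with generators $\alpha_1,\dots,\alpha_d$. Then $\alpha$ has the cyclic Rohlin property in each of the following cases.*

- *(a) For each $k$ there are $r\ge1$ and unitaries $u_n\in A$ such that $\operatorname{Ad}u_n\to\alpha_k^r$ pointwise and $\|\alpha_i(u_n)-u_n\|\to0$ for all $i<k$.*
- *(b) $d=1$, $A$ is AH with real rank zero and slow dimension growth, and for some $r\geq1$ the subgroup of $K_0(A)$ fixed by $\alpha_1^r$ has dense image in $\operatorname{Aff}T(A)$.*
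- *(c) $d=2$, $A$ is AF, $\alpha_1$ is as in (b), and a nonzero power of $\alpha_2$ is approximately inner.*

Case (a) covers automorphisms with an approximately inner power, and approximately representable actions for every $d$. A hypothesis like (b) was used by Lin [L] for the tracial cyclic Rokhlin property.

Both theorems rest on the following result, which needs no simplicity, nuclearity or amenability. Write $D=M_2\oplus M_3$, let $\mathcal Z$ be the Jiang–Su algebra, and give $E^{\otimes G}$ the Bernoulli shift.

**Theorem C.** *Let a countably infinite torsion-free group $G$ act on a unital separable approximately divisible C\*-algebra $A$. Suppose there is an equivariant unital homomorphism $\mathcal Z^{\otimes G}\to F(A)$. Then there is an equivariant unital homomorphism $D^{\otimes G}\to F(A)$, and condition (3) holds.*

Approximate divisibility supplies projections that are unrelated to the action. The main work is to make their translates commute.

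## 2. Preliminaries

Homomorphisms are \*-homomorphisms and need not be injective. We write $V(B)$ for the Murray–von Neumann semigroup of $B$. A *state* on $V(B)$ is an additive map to $[0,\infty)$ sending $[1]$ to $1$.

### Quoted results

The algebra $\mathcal Z$ is simple and monotracial, is isomorphic to $\mathcal Z^{\otimes\mathbb N}$, and contains a unital copy of
$$I_{2,3}=\{f\in C([0,1],M_2\otimes M_3): f(0)\in M_2\otimes1,\ f(1)\in1\otimes M_3\};$$
see [JS]. Separable approximately divisible algebras are $\mathcal Z$-stable [TW]. We also use the following.

**(Q1)** [G, Corollary B]. A strongly outer action of a countable amenable group $G$ on a unital, simple, separable, nuclear, stably finite, $\mathcal Z$-stable algebra is cocycle conjugate to its tensor product with the Bernoulli shift on $\mathcal Z^{\otimes G}$.

**(Q2)** ([Sa] for $d=1$, [Sz] in general.) Any two strongly outer actions of $\mathbb Z^d$ on $\mathcal Z$ are cocycle conjugate.

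**(Q3)** [Ki]. For $n\geq2$, the shift on $M_n^{\otimes\mathbb Z}$ has the cyclic Rohlin property.

**(Q4)** [R, Proposition 3.2 and Theorem 4.5]. If $B$ is unital and $\mathcal Z$-stable, then $V(B)$ is almost unperforated: $(k+1)x\le ky$ implies $x\le y$. Consequently, if $q$ is a full projection and $\mu[p]<\mu[q]$ for all states $\mu$ on $V(B)$, then $p\precsim q$.

**(Q5)** [GL]. Every free action of a countably infinite amenable group on a zero-dimensional compact metrizable space is almost finite. By [Ke, Theorem 10.2], the space can therefore be partitioned into the levels of finitely many clopen towers with arbitrarily invariant shapes.

**(Q6)** [CGSTW, Theorem 1.1]. Let $C$ be unital, separable and nuclear, and satisfy the UCT. Let $A$ be unital, simple, separable, nuclear and $\mathcal Z$-stable, with $T(A)\neq\emptyset$. Put $A^\infty=\ell^\infty(A)/c_0(A)$. Full unital homomorphisms $C\to A^\infty$ are classified up to unitary equivalence by the total invariant $\underline KT_u$. Every morphism of invariants that pulls all traces back to faithful traces is realized.

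The preprints [G] and [GL] are not used for Theorem C. Result (Q6) is used only for Theorem B(b),(c).

### Saturated systems

Call an action $\alpha$ of a countable group $G$ on a nonzero unital C\*-algebra $F$ *saturated* if it has the following two properties.

**(R)** For every separable invariant unital subalgebra $B\subset F$ and every separable set $S\subset F$, there is an equivariant unital homomorphism $B\to F$ whose range commutes with $S$.

**(S)** Consider countably many \*-polynomial equations, with coefficients in $F$, in finitely many contractions $x_i$ and their translates $\alpha_g(x_i)$. If every finite subsystem has arbitrarily good approximate solutions in $F$, then the whole system has an exact solution in $F$.

For unital separable $A$, every induced action on $F(A)$ is saturated. Property (S) is the usual diagonal argument. Property (R) is the usual reindexing $(b_n)\mapsto(b_{k(n)})$, with $k(n)$ chosen so that $b_{k(n)}$ almost commutes with the $n$-th coordinates of more and more elements of $S$.

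Saturation passes to subgroups. It also passes to the action of $G/N$ on the fixed point algebra $F^N$ of a normal subgroup $N$.

If $\alpha$ is cocycle conjugate to $\alpha'\otimes\delta^{\otimes\mathbb N}$, where $\delta$ acts on $\mathcal Z$, then $(\mathcal Z,\delta)$ maps equivariantly and unitally into $F(A)$. Indeed, one uses the embeddings into the $n$-th tensor factor and the fact that inner automorphisms act trivially on $F(A)$. In particular, (Q1) gives an equivariant unital homomorphism $\mathcal Z^{\otimes G}\to F(A)$.

### Divisibility

Call a unital algebra *divisible* if it receives a unital homomorphism from $D$. If $A$ is approximately divisible, then $F(A)$ is divisible.

A divisible saturated system receives a unital homomorphism from $M_n\oplus M_{n+1}$ for every $n$, with range commuting with any given separable set. Indeed, (R) gives a homomorphism from $D^{\otimes k}$, and every integer at least $n^2$ is a sum of $n$'s and $(n+1)$'s.

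**Lemma 2.1.** *Let $E$ be a unital C\*-algebra with a projection $p$ such that $p$ and $1-p$ are full. There is $k$ such that every C\*-algebra generated by $k$ unital images of $E$ and one unital image of $\mathcal Z$, all commuting with each other, is divisible.*

*Proof.* Choose $N\geq3$ with $[1]\le N[p]$ and $[1]\le N[1-p]$ in $V(E)$. Choose $l$ with $(1-2/N)^l<1/72$, and put $k=3l$. It suffices to treat the maximal tensor product $C$ of $k$ copies of $E$ and one copy of $\mathcal Z$. Let $p_j$ be the $j$-th copy of $p$.

Let $\mu$ be a state on $V(C)$. It extends to $K_0(C)$ and defines a joint probability distribution of the commuting projections $p_j$. The integer-valued functions
$$a_j^+=Np_j-1,\qquad a_j^-=N(1-p_j)-1$$
represent positive $K_0$-classes of the $j$-th factor. External products of positive classes are positive. Hence $\int\prod_{j\in T}a_j^{\pm}\,d\mu\ge0$ for every $T\subset\{1,\dots,k\}$ and every choice of signs. Since $a_j^+-a_j^-=N(2p_j-1)$ and $a_j^++a_j^-=N-2$, expanding the products gives
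$$\Big|\int\prod_{j\in T}(2p_j-1)\,d\mu\Big|\le(1-2/N)^{|T|}.$$

Split $\{1,\dots,k\}$ into three blocks of size $l$, and let $s_i$ be the product of the $2p_j-1$ over the $i$-th block. By the estimate, each of the eight projections $\prod_{i=1}^3(1\pm s_i)/2$ has measure within $1/72$ of $1/8$. Each is full, since it dominates an elementary tensor of full projections.

Let $e$ be the sum of three of them. Then $e$ and $1-e$ are full, and $1/3<\mu[e]<1/2$ for every $\mu$. By (Q4), $e\sim e'\le1-e$ for some $e'$. By (Q4) again, $q=1-e-e'$ is equivalent to some $q_1\le e$. Let $q_2\le e'$ correspond to $q_1$. Then $q\sim q_1\sim q_2$ and $e-q_1\sim e'-q_2$, and these five projections sum to $1$. This gives a unital homomorphism $D\to C$. ∎

## 3. Colourings

Let $K\subset G\setminus\{1\}$ be finite. A *$K$-colouring* in $(F,\alpha)$ is a finite family of positive elements $h_j$ such that
$$\sum_jh_j=1,\qquad h_j\alpha_g(h_j)=0\quad(g\in K),\qquad[h_i,\alpha_t(h_j)]=0\quad(t\in G).$$
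This notion is related to Rokhlin dimension with commuting towers [HWZ, Sz].

**Lemma 3.1.** *Let $E=\mathcal Z$ or $E=D$, and let $\sigma$ be the shift on $E^{\otimes\mathbb Z}$. There is $N$ such that, for all $m$ and $\varepsilon>0$, there are positive $h_1,\dots,h_N\in E^{\otimes\mathbb Z}$ with sum $1$ and*
$$\|h_j\sigma(h_j)\|<\varepsilon,\qquad\|[h_i,\sigma^k(h_j)]\|<\varepsilon\quad(|k|\le m).$$
*For $E=D$, the $h_j$ can be taken to be projections.*

*Proof for $E=\mathcal Z$.* Let $\lambda_n\in M_n$ be the cyclic permutation matrix. Choose a unitary $u\in I_{2,3}$ such that $u(t)\in\lambda_2\otimes U(3)$ for $t\le2/3$ and $u(t)\in U(2)\otimes\lambda_3$ for $t\ge1/3$. Such a path runs from $\lambda_2\otimes1$ through $\lambda_2\otimes\lambda_3$ to $1\otimes\lambda_3$.

Let $f:[0,1]\to[0,1]$ be continuous, equal to $1$ on $[0,1/3]$ and to $0$ on $[2/3,1]$. The five elements
$$f\cdot(e_{ii}\otimes1),\qquad(1-f)\cdot(1\otimes e_{jj})$$
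of $I_{2,3}\subset\mathcal Z$ commute and sum to $1$. The automorphism $\delta=\operatorname{Ad}u$ permutes them and sends each to one orthogonal to it.

The automorphism $\delta^{\otimes\mathbb N}\otimes\sigma$ generates a strongly outer action, so it is cocycle conjugate to $\sigma$ by (Q2). Place the five elements in the $n$-th factor of $\mathcal Z^{\otimes\mathbb N}$ and transport them by this cocycle conjugacy. They form central sequences in $n$, so they have the required properties for large $n$.

*Proof for $E=D$.* By (Q3), for $n=2,3$ there is a finite set $J_n$ with a fixed-point-free permutation $\pi_n$ that has the following property. For every $\eta>0$ there are $L$ and projections $e^n_j\in M_n^{\otimes[-L,L]}$, $j\in J_n$, with sum $1$ and
$$\|\sigma(e_j^n)-e^n_{\pi_n(j)}\|<\eta\quad\text{in }M_n^{\otimes\mathbb Z}.$$
We use the same $L$ for both values of $n$.

The centre of $D^{\otimes\mathbb Z}$ contains $C(\Omega)$, where $\Omega=\{2,3\}^{\mathbb Z}$. Let $U_n\subset\Omega$ be the set of sequences equal to $n$ on $[-L,L]$. Since $M_n^{\otimes[-L,L]}$ is a direct summand of $D^{\otimes[-L,L]}$, the $e_j^n$ give projections $q^n_j\in D^{\otimes\mathbb Z}$ with sum $1_{U_n}$.

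The clopen set $V=\Omega\setminus(U_2\cup U_3)$ contains no fixed point of the shift. So it has a finite clopen partition $(W_l)$ with $W_l\cap\sigma W_l=\emptyset$. Go through the $W_l$ in order, and give $x\in W_l$ the least colour in $\{1,2,3\}$ not already given to $\sigma x$ or $\sigma^{-1}x$. This partitions $V$ into clopen sets $V_1,V_2,V_3$ with $V_i\cap\sigma V_i=\emptyset$.

Our family consists of the three central projections $1_{V_i}$ and all the $q_j^n$. Its size does not depend on $\eta$. Consider $q_i^n$ and $\sigma^k(q_j^{n'})$.

- If $n\ne n'$ and $|k|>2L$, they have disjoint supports, so they commute.
- If $n\neq n'$ and $|k|\le2L$, their products in both orders vanish.
- If $n=n'$, both products lie in the summand $M_n^{\otimes W}$ of $D^{\otimes W}$, where $W=[-L,L]\cup[k-L,k+L]$. They can therefore be computed in $M_n^{\otimes\mathbb Z}$.

Hence $\|q_j^n\sigma(q_j^n)\|\le\eta$, and all the commutators have norm at most $2|k|\eta$. Take $\eta$ small. ∎

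**Lemma 3.2.** *Let $G$ be torsion-free, let $(F,\alpha)$ be saturated, and let $E=\mathcal Z$ or $D$. Suppose $E^{\otimes G}$ maps equivariantly and unitally into $F$. Then $F$ contains a $K$-colouring for every finite $K\subset G\setminus\{1\}$.*

*If $E=D$, then $F$ also contains an invariant unital subalgebra $C(X)$, where $X$ is zero-dimensional, compact and metrizable, and $G$ acts freely on $X$.*

*Proof.* Fix $g\neq1$. It has infinite order, so it acts as the shift on $E^{\otimes\langle g\rangle}\cong E^{\otimes\mathbb Z}$. This subalgebra commutes with its translates by all $t\notin\langle g\rangle$. Lemma 3.1 therefore gives approximate solutions of the equations for a $\{g\}$-colouring with $N$ elements. By (S) there is an exact solution, consisting of projections if $E=D$.

Let $C_g$ be the commutative invariant algebra generated by this colouring. Applying (R) inductively, we may assume that the algebras $C_g$, $g\neq1$, commute with each other. Taking products of one element from the colouring for each $g\in K$ gives a $K$-colouring.

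If $E=D$, the $C_g$ generate a separable commutative invariant algebra $C(X)$ that is generated by projections. Each point of $X$ lies in one of the clopen sets of the $\{g\}$-colouring, and $g$ moves that set off itself. So the action is free. ∎

## 4. Proof of Theorem C

Theorem C follows from Lemma 3.2 and the next proposition.

**Proposition 4.1.** *Let $G$ be countably infinite and torsion-free. Let $(F,\alpha)$ be saturated and divisible, and suppose $\mathcal Z^{\otimes G}$ maps equivariantly and unitally into $F$. Then so does $D^{\otimes G}$.*

*Proof.* Fix a finite symmetric set $K\subset G\setminus\{1\}$. Call a subalgebra $E\subset F$ *$K$-commuting* if it commutes with $\alpha_g(E)$ for all $g\in K$.

It suffices to find, for each $K$, a unital homomorphism $D\to F$ with $K$-commuting range. Then (S) gives a unital $\varphi:D\to F$ whose range commutes with all its nontrivial translates, and $\bigotimes_g\alpha_g\circ\varphi$ is the required map.

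Put $L=K\cup\{1\}$ and choose $g_0\in G\setminus L$. Since $\mathcal Z^{\otimes G}$ is simple, we regard it as a subalgebra of $F$.

**Step 1.** *There is a full projection $p\in F$ whose translates $\alpha_g(p)$, $g\in L\cup\{g_0\}$, are pairwise orthogonal.*

Take nonzero orthogonal positive elements $x,y\in\mathcal Z$. Let $b\in\mathcal Z^{\otimes G}$ be the elementary tensor with $x$ at the site $1$ and $y$ at every site $g^{-1}h$, for distinct $g,h\in L\cup\{g_0\}$. The translates of $b$ by $L\cup\{g_0\}$ are pairwise orthogonal. By simplicity, $\sum_{i=1}^nc_i^*bc_i=1$ for some $c_i\in\mathcal Z^{\otimes G}$.

Take a unital homomorphism $M_n\oplus M_{n+1}\to F$ whose range commutes with $\mathcal Z^{\otimes G}$. For $i,j\leq n$, let $f_{ij}$ be the image of $e_{ij}\oplus e_{ij}$. Put
$$v=\sum_{i=1}^nb^{1/2}c_if_{i1}.$$
Then $v^*v=f_{11}$ is a full projection, so $p=vv^*\in b^{1/2}Fb^{1/2}$ is as required.

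**Step 2.** *There are a separable invariant unital subalgebra $B\subset F$ and a projection $P\in B$ such that $P$ belongs to*
$$E_0=B\cap\{\alpha_g(P):g\in K\}',$$
*and both $P$ and $1-P$ are full in $E_0$.*

Choose a separable invariant unital subalgebra that contains $p$ as a full element. By (R), take mutually commuting equivariant images $B_t$ of it, indexed by $t\in L$. Let $p_t\in B_t$ be the image of $p$. Put
$$B=C^*(B_t:t\in L),\qquad P=1-\prod_{t\in L}(1-p_t).$$
The projections $\alpha_g(p_t)$, for $g\in L\cup\{g_0\}$ and $t\in L$, all commute. Hence so do the $\alpha_g(P)$, $g\in L$. For every $T\subset L$, Step 1 gives
$$\prod_{g\in T}\alpha_g(P)\prod_{g\in L\setminus T}(1-\alpha_g(P))\ \ge\ \prod_{t\in T}\alpha_t(p_t)\prod_{t\in L\setminus T}\alpha_{g_0}(p_t).$$
Indeed, for $g\in L$, the projection $\alpha_g(p_t)$ dominates the right side if $g=t\in T$, and is orthogonal to it otherwise. The right side is full in $B$, being a product of full projections of the commuting algebras $B_t$.

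Now $E_0=\bigoplus_aaBa$, where $a$ runs over the minimal projections of $C^*(1,\alpha_g(P):g\in K)$. We have just shown that $aP$ and $a(1-P)$ are full in $B$. They are therefore full in $aBa$, which proves Step 2.

**Step 3.** *There is a separable unital $K$-commuting subalgebra $E\subset F$ with a self-adjoint unitary $s$ such that both projections $(1\pm s)/2$ are full in $E$.*

By Lemma 3.2, take a $K$-colouring $h_1,\dots,h_N$. By (R), take equivariant unital homomorphisms $\rho_1,\dots,\rho_N:B\to F$ whose ranges commute with each other and with all translates of the $h_j$. Put
$$E_j=\rho_j(E_0),\qquad s_j=\rho_j(2P-1),\qquad s=s_1\cdots s_N,$$
$$E=C^*(s,\ h_1E_1,\dots,h_NE_N).$$
The $h_j$ are central elements of $E$ with sum $1$.

Let $g\in K$. By the definition of $E_0$, the element $\alpha_g(s)$ commutes with each $E_j$, and hence with $E$. Since $K$ is symmetric, $s$ also commutes with $\alpha_g(E)$. For $x\in E_i$ and $y\in E_j$,
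$$[h_ix,\alpha_g(h_jy)]=h_i\alpha_g(h_j)\,[x,\alpha_g(y)].$$
If $i\ne j$, the commutator on the right vanishes. If $i=j$, the coefficient vanishes. So $E$ is $K$-commuting.

Suppose one of the projections $(1\pm s)/2$ is not full in $E$. Then $\pi(s)$ is a scalar for some irreducible representation $\pi$ of $E$. Each $\pi(h_j)$ is a scalar, so we can choose $j$ with $\pi(h_j)=c>0$. The formula
$$\pi_j(x)=c^{-1}\pi(h_jx)$$
defines a unital representation of $E_j$. Since $s(h_jx)s=h_js_jxs_j$, we get $\pi_j(s_jxs_j)=\pi_j(x)$ for all $x\in E_j$.

Thus $\pi_j(\rho_j(P))$ is a central projection of the nonzero algebra $\pi_j(E_j)$. By Step 2, both it and its complement are full there. This is impossible, and Step 3 follows.

**Step 4.** Let $k$ be given by Lemma 2.1 for $E$. By (R), take $k$ equivariant images of a separable invariant algebra containing $E$, and one equivariant image of $\mathcal Z^{\otimes G}$, all commuting with each other. Consider the algebra generated by the $k$ images of $E$ and the image of the factor $\mathcal Z$ at the site $1$. It is $K$-commuting, and it is divisible by Lemma 2.1. ∎

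Say that an automorphism $\beta$ of $F$ *has towers* if it satisfies condition (5) in $F$.

**Corollary 4.2.** *Under the hypotheses of Proposition 4.1 with $G=\mathbb Z$, the generator has towers.*

*Proof.* By Proposition 4.1 and Lemma 3.2, it suffices to treat an aperiodic homeomorphism $T$ of a zero-dimensional compact space $X$.

Put $N=n^2$. Partition $X$ into finitely many clopen sets, each disjoint from its translates by $T^j$ for $0<|j|<N$. Going through these sets in order, put a point $x$ into $Y$ unless some $T^jx$ with $0<|j|<N$ is already in $Y$. Then $Y$ is clopen, and every orbit meets $Y$ with gaps between $N$ and $2N-1$. Write each possible gap length as a sum of $n$'s and $(n+1)$'s, and cut the first-return towers over $Y$ accordingly. ∎

## 5. Proof of Theorem A

(1)⇒(3). The algebra $A$ is $\mathcal Z$-stable, so (Q1) and Theorem C apply. For $G=\mathbb Z$, Corollary 4.2 likewise gives (1)⇒(5).

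(3)⇒(4). Partition $X$ into clopen towers as in (Q5). By freeness and compactness, we can subdivide the bases so that each level is disjoint from its translates by $K$. Let the $e_i$ be the indicator functions of the new bases.

(4)⇒(2) and (5)⇒(2). Fix $g\ne1$. Either condition gives a partition of unity into projections $q_j\in F(A)$ with $q_j\alpha_g(q_j)=0$. In (5), take $n>2|g|$ for this. Let $a\in A$ and let $p\in A$ be a projection. The projections $pq_j\in A^\omega$ sum to $p$, and
$$pq_j\,a\,\alpha_g(pq_j)=pa\alpha_g(p)\,q_j\alpha_g(q_j)=0.$$
Lifting them to partitions of $p$ in $A$ gives uniform outerness.

(2)⇒(1). This is known [Ki], and the argument is short. Suppose $\alpha_g=\operatorname{Ad}U$ on $\pi_\tau(A)''$. Choose $a\in A$ with $|\tau(aU)|>1/2$. Choose projections $p_i$ with sum $1$ and $\|p_ia\alpha_g(p_i)\|<1/2$. Since $p_iaUp_i=p_ia\alpha_g(p_i)U$, we get
$$|\tau(aU)|=\Big|\sum_i\tau(p_iaUp_i)\Big|\le1/2,$$
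a contradiction. ∎

**Corollary 5.1.** *For $A$ as in Theorem A, every automorphism with the tracial Rokhlin property [OP, Definition 1.1] has the Rokhlin property [OP, Definition 1.5].*

*Proof.* By Theorem A, it suffices to prove strong outerness. Suppose that $\alpha^k$, with $k\geq1$, preserves $\tau$ and is inner on $\pi_\tau(A)''$. Let $\tau_\omega$ be the induced trace on $A^\omega$. Central sequences asymptotically commute in $2$-norm with the implementing unitary. So $\tau_\omega(q\alpha^k(q))=\tau_\omega(q)$ for every projection $q\in F(A)$.

The algebra $A$ has nonzero projections of uniformly small trace. The tracial Rokhlin property therefore gives orthogonal projections $e_j=\alpha^j(e_0)\in F(A)$, $0\le j\le2k$, with $\tau_\omega(\sum_je_j)=1$. Each satisfies $e_j\alpha^k(e_j)=0$, so each has trace zero. This is a contradiction. ∎

## 6. Proof of Theorem B

We show that the fixed point algebra $F(A)^\alpha$ is divisible, and then use it to make the towers cyclic. The first lemma uses the classical method of interpolating slowly along a tower [HO].

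**Lemma 6.1.** *Let $(F,\beta)$ be a saturated $\mathbb Z$-system that has towers.*

1. *If $p\in M_k(F)$ is a projection with $\beta(p)\sim p$, then $p$ is equivalent to a projection in $M_{2k}(F^\beta)$.*
2. *If $q_1,q_2$ are projections over $F^\beta$ and $q_1\precsim q_2$ over $F$, then $q_1\precsim q_2\oplus q_2$ over $F^\beta$.*
3. *If $w\in F^\beta$ is a unitary with finite spectrum, then $\beta(v)=vw$ for some unitary $v\in F$.*
4. *If $F=F(A)$ with $A$ an AF algebra, then projections $q_1,q_2\in F^\beta$ that are equivalent in $F$ are equivalent in $F^\beta$.*

*Proof.* Put $\theta(x)=\beta(x)w^*$ in part 3, and $\theta=\beta$ otherwise. Suppose $x$ is a matrix over $F$ and that, for every $n$, we have a $\pi$-Lipschitz path $c_n$ on $[0,1]$ from $x$ to $\theta^{-n}(x)$.

Take $e,f$ as in (5). By (R), we may assume that all their translates commute with a prescribed separable invariant algebra. We take this algebra to contain $w$ and the entries of the paths. Put
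$$y=\sum_{j=0}^{n-1}\theta^j\big(c_n(\tfrac jn)\big)\beta^j(e)+\sum_{j=0}^{n}\theta^j\big(c_{n+1}(\tfrac j{n+1})\big)\beta^j(f).$$
Applying $\beta$ to (5) shows that $e+f=\beta^n(e)+\beta^{n+1}(f)$. So $y$ is unchanged if the two sums run over $1\le j\le n$ and $1\le j\le n+1$ instead. Comparing that expression with $\theta(y)$ term by term gives
$$\|\theta(y)-y\|\le\pi/n.$$
In each part, we choose the paths so that $y$ satisfies the other required relations exactly. Then (S) gives a solution with $\theta(y)=y$.

*Part 1.* Take $x=p\oplus0$. Orthogonal equivalent projections are joined by a rotation of length at most $\pi/2$. Rotate $p\oplus0$ to $0\oplus p$, and then to $\beta^{-n}(p)\oplus0$. Every coefficient of $y$ is a projection equivalent to $p$. Choose the towers to commute also with partial isometries implementing these equivalences. Then $y$ is a projection equivalent to $p$. When applying (S), include the implementing partial isometry among the variables.

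*Part 2.* Let $z^*z=q_1$ and $q_2z=z$. Rotate the column $x=(z,0)^T$ to $(0,z)^T$, and then to $(\beta^{-n}(z),0)^T$. Then $y^*y=q_1$ and $(q_2\oplus q_2)y=y$.

*Part 3.* Take $x=1$. We have $\theta^{-n}(1)=w^n=e^{ih}$ with $h=h^*$ and $\|h\|\le\pi$. Use $c_n(t)=e^{ith}$. Then $y$ is unitary.

*Part 4.* Write $A=\overline{\bigcup_kA_k}$ with the $A_k$ increasing, unital and finite-dimensional. Averaging over the unitary group of $A_k$ and a diagonal argument show that every finite subset of $F(A)$ lies in an ultraproduct
$$\prod\nolimits_\omega\big(A_{l(n)}\cap A_{k(n)}'\big)\subset F(A),\qquad\lim_{n\to\omega}k(n)=\infty,$$
of finite-dimensional algebras. Hence every unitary in a corner of $F(A)$ has the form $e^{ih}$ in that corner, with $h=h^*$ and $\|h\|\le\pi$.

Let $x^*x=q_1$ and $xx^*=q_2$. Write $x^*\beta^{-n}(x)=e^{ih}$ in $q_1Fq_1$, and use $c_n(t)=xe^{ith}$. Then $y^*y=q_1$ and $yy^*=q_2$. ∎

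**Lemma 6.2.** *Let $(F,\beta)$ be saturated and have towers, and suppose $\mathcal Z$ maps unitally into $F^\beta$. Suppose that for some $r\geq1$ there is a full projection $p_0\in F$ with*
$$5r[p_0]\le[1]\ \text{ in }V(F),\qquad\beta^r(p_0)\sim p_0.\tag{$*$}$$
*Then $F^\beta$ is divisible.*

*Proof.* The projection $p=\bigoplus_{j=0}^{r-1}\beta^j(p_0)$ satisfies $\beta(p)\sim p$ and $5r[p]\le r[1]$. Also $[1]\le m[p]$ for some $m$. By parts 1 and 2 of Lemma 6.1, there is a projection $q$ over $F^\beta$ with
$$5r[q]\le2r[1],\qquad[1]\le2m[q]\qquad\text{in }V(F^\beta).$$
By (R), every separable subalgebra of $F^\beta$ commutes with a unital copy of $\mathcal Z$ in $F^\beta$. So $V(F^\beta)$ is almost unperforated by (Q4). From $(4r+1)\cdot2[q]\le10r[q]\le4r[1]$ we get $2[q]\le[1]$.

Thus $F^\beta$ contains two orthogonal full projections. They are full in some separable unital subalgebra, so Lemma 2.1 and (R) finish the proof. ∎

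**Lemma 6.3.** *In case (b) of Theorem B, $F(A)$ contains a full projection satisfying $(*)$ for $\beta=\alpha_1$.*

*Proof.* Let $\theta=\alpha_1^r$, let $H\subset K_0(A)$ be its fixed subgroup, and let $\rho:K_0(A)\to\operatorname{Aff}T(A)$ be the pairing. Since $\rho(H)$ is dense, $\theta$ fixes every trace.

We recall some standard facts about $A^\infty$. The algebra $A$ has stable rank one, and the order on its projections is determined by traces. So $K_0(A^\infty)$ is the group of $\rho$-bounded sequences in $K_0(A)$, modulo finitely supported sequences. Limit traces have dense convex hull in $T(A^\infty)$ [CGSTW]. As $\rho$ has dense range, $K_0(A^\infty)\to\operatorname{Aff}T(A^\infty)$ is therefore onto, and $\overline K_1^{\mathrm{alg}}(A^\infty)=K_1(A^\infty)$. A morphism in (Q6) thus amounts to a unital morphism of total K-theory together with a map on traces that is compatible with it on $K_0$.

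Put $n=5r$ and fix $t\in(\frac1{n+1},\frac1n)$. Enumerate $\rho(K_0(A))$ as $y_1,y_2,\dots$. The group $\langle y_1,\dots,y_j\rangle$ is free abelian and $\rho(j!H)$ is dense. So there is a homomorphism
$$\kappa_j:\langle y_1,\dots,y_j\rangle\to j!H\quad\text{with}\quad\|\rho\kappa_j(y_i)-ty_i\|<1/j\quad(i\le j).$$
Define $\kappa:K_0(A)\to K_0(A^\infty)$ by $\kappa(x)=(\kappa_j\rho(x))_j$.

This homomorphism kills torsion, and its values are divisible by every positive integer. It therefore extends to a morphism of total K-theory that is zero on $K_1$ and on all the groups with finite coefficients. Moreover $\theta_*\kappa=\kappa=\kappa\theta_*$. If $\iota:A\to A^\infty$ is the inclusion, then every trace takes $t$ times the value on $\kappa(x)$ that it takes on $\iota_*(x)$.

Let $C=A\otimes(M_n\oplus M_{n+1})$. On $\underline K(C)=\underline K(A)\oplus\underline K(A)$, consider the map
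$$(x,y)\mapsto((n+1)\kappa-\iota_*)(x)+(\iota_*-n\kappa)(y).$$
Pull a trace $\tau$ of $A^\infty$ back to $\tau|_A\otimes\nu$. Here $\nu$ is the tracial state on $M_n\oplus M_{n+1}$ with the positive weights $n((n+1)t-1)$ and $(n+1)(1-nt)$. These data are compatible and faithful. Their composition with the invariant of $a\mapsto a\otimes1$ is the invariant of $\iota$.

By (Q6), they are realized by a full unital homomorphism $\Phi:C\to A^\infty$. After conjugating by a unitary, we may assume $\Phi(a\otimes1)=a$. The map $\theta\circ\Phi\circ(\theta^{-1}\otimes\mathrm{id})$ has the same invariant as $\Phi$, so it equals $\operatorname{Ad}w\circ\Phi$ for a unitary $w$. Both maps restrict to $\iota$, so $w$ commutes with $A$. The image of $\Phi(1\otimes(e_{11}\oplus e_{11}))$ in $F(A)$ is the required projection. ∎

*Proof of Theorem B.* Let $\gamma$ be the Bernoulli shift on $\mathcal Z^{\otimes\mathbb Z^d}$. For any action $\delta$ of $\mathbb Z^d$ on $\mathcal Z$, the action $\gamma\otimes\delta^{\otimes\mathbb N}$ is cocycle conjugate to $\gamma$ by (Q2). By (Q1), $(\mathcal Z,\delta)$ therefore maps equivariantly and unitally into $F(A)$. We use this for the trivial action, and for the shift on $\mathcal Z^{\otimes\mathbb Z}$ pulled back along each coordinate map $\mathbb Z^d\to\mathbb Z$.

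Let $F_k\subset F(A)$ be the fixed point algebra of $\alpha_1,\dots,\alpha_k$. We show by induction that $F_k$ is divisible. This holds for $F_0=F(A)$. If $F_{k-1}$ is divisible, then $(F_{k-1},\alpha_k)$ has towers by Corollary 4.2. By Lemma 6.2, it remains to find a full projection in $F_{k-1}$ satisfying $(*)$.

*Case (a).* Let $p=(p_n)$ be the image of $e_{11}\oplus e_{11}$ under a unital homomorphism $M_{5r}\oplus M_{5r+1}\to F_{k-1}$. We argue as in [M, Lemma 4.3]. Choose $l(n)\to\infty$ so fast that $U=(u_{l(n)})$ satisfies $UpU^*=\alpha_k^r(p)$. Choose $m(n)\to\infty$ along $\omega$ so slowly that $V=(u_{m(n)})$ commutes with $p$.

Both $U$ and $V$ implement $\alpha_k^r$ on $A$, and both are fixed by $\alpha_i$ for $i<k$. So $UV^*\in F_{k-1}$, and it conjugates $p$ to $\alpha_k^r(p)$.

*Case (b).* Apply Lemma 6.3.

*Case (c).* For $k=1$, apply Lemma 6.3. For $k=2$, choose $r\ge1$ with $\alpha_2^r$ approximately inner, and take $p\in F_1$ as in case (a). The same argument gives $\alpha_2^r(p)\sim p$ in $F(A)$. By part 4 of Lemma 6.1, the equivalence holds in $F_1$.

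Thus $F_d$ is divisible. Fix $m$ and a unital homomorphism $\varphi:M_m\oplus M_{m+1}\to F_d$. Put $w=\varphi(\lambda_m\oplus\lambda_{m+1})$.

Let $F^{(i)}$ be the fixed point algebra of all $\alpha_j$ with $j\ne i$. It contains $F_d$, so $(F^{(i)},\alpha_i)$ has towers by Corollary 4.2. By part 3 of Lemma 6.1, there is a unitary $v\in F^{(i)}$ with $\alpha_i(v)=vw$. Then
$$\alpha_i(v\varphi(x)v^*)=vw\varphi(x)w^*v^*.$$
So the images of the diagonal matrix units under $\operatorname{Ad}v\circ\varphi$ form two cyclic towers for $\alpha_i$, of heights $m$ and $m+1$. They sum to $1$ and are fixed by the other generators.

By (R), we may assume that these $d$ partitions of unity commute. Their products form $2^d$ cyclic towers whose side lengths all lie in $\{m,m+1\}$. ∎

## 7. Sharpness

**Projections.** Approximate divisibility cannot be weakened to $\mathcal Z$-stability in Theorem A, because $F(\mathcal Z)$ has no nontrivial projections.

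**Torsion.** The implication (1)⇒(3) fails for every countable amenable group with torsion. Let $g$ have prime order $p$, and let $q\ne p$ be prime. The Bernoulli shift on $(M_{q^\infty})^{\otimes G}\cong M_{q^\infty}$ is strongly outer. Condition (3) would give a projection $e\in F(M_{q^\infty})$ with $\sum_{j=0}^{p-1}\alpha_g^j(e)=1$. Lifting it would give a projection of trace $1/p$ in $M_{q^\infty}$, which is impossible.

**Cyclic towers.** Suppose $A$ has a unique trace and $K_0(A)$ is finitely generated. Then the K-theoretic hypothesis of Theorem B(b) is necessary for an automorphism to have the cyclic Rohlin property.

Indeed, suppose it fails. Then every class with finite orbit has rational trace. These classes form a finitely generated group, so their traces lie in $\frac1N\mathbb Z$ for some $N$. A level of a cyclic tower of height greater than $N$ lifts to projections whose classes have finite orbit and trace less than $1/N$. So every such level is zero.

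For an example, let $A$ be the simple AF algebra with $K_0(A)=\mathbb Z^3$, unit $(1,0,0)$, and the strict order given by $(a,b,c)\mapsto a+b\sqrt2$. Take an automorphism inducing $(a,b,c)\mapsto(a,b,c+b)$, and tensor it with the shift on $\mathcal Z^{\otimes\mathbb Z}$. This gives a strongly outer $\mathbb Z$-action on $A\otimes\mathcal Z\cong A$ whose periodic classes all have integer trace. It satisfies all the conditions of Theorem A but does not have the cyclic Rohlin property.

## References

- [CGSTW] J. Carrión, J. Gabe, C. Schafhauser, A. Tikuisis, S. White, *Classifying \*-homomorphisms I: Unital simple nuclear C\*-algebras*, arXiv:2307.06480.
- [EGL] G. Elliott, G. Gong, L. Li, *Approximate divisibility of simple inductive limit C\*-algebras*, Contemp. Math. 228 (1998).
- [G] E. Gardella, *A classification theorem for amenable, strongly outer actions*, arXiv:2612.11494.
- [GHV] E. Gardella, I. Hirshberg, A. Vaccaro, *Strongly outer actions of amenable groups on $\mathcal Z$-stable nuclear C\*-algebras*, arXiv:2110.14387.
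- [GL] E. Glasner, C. Liu, *Comparison and almost finiteness for actions of amenable groups*, arXiv:2609.23702.
- [HO] R. Herman, A. Ocneanu, *Stability for integer actions on UHF C\*-algebras*, J. Funct. Anal. 59 (1984).
- [HWZ] I. Hirshberg, W. Winter, J. Zacharias, *Rokhlin dimension and C\*-dynamics*, Comm. Math. Phys. 335 (2015).
- [JS] X. Jiang, H. Su, *On a simple unital projectionless C\*-algebra*, Amer. J. Math. 121 (1999).
- [Ke] D. Kerr, *Dimension, comparison, and almost finiteness*, arXiv:1710.00393.
- [Ki] A. Kishimoto, *The Rohlin property for shifts on UHF algebras and automorphisms of Cuntz algebras*, J. Funct. Anal. 140 (1996).
- [L] H. Lin, *The Rohlin property for automorphisms on simple C\*-algebras*, arXiv:math/0602513.
- [M] H. Matui, *$\mathbb Z$-actions on AH algebras and $\mathbb Z^2$-actions on AF algebras*, arXiv:0907.2474.
- [M2] H. Matui, *$\mathbb Z^N$-actions on UHF algebras of infinite type*, J. Reine Angew. Math. 657 (2011).
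- [MS] H. Matui, Y. Sato, *$\mathcal Z$-stability of crossed products by strongly outer actions II*, arXiv:1205.1590.
- [N] H. Nakamura, *The Rohlin property for $\mathbb Z^2$-actions on UHF algebras*, J. Math. Soc. Japan 51 (1999).
- [O] OpenAI, *Equivariant Jiang–Su stability for amenable actions in the unital stably finite case*, preprint (2026), github.com/openai/math.
- [OP] H. Osaka, N. C. Phillips, *Stable and real rank for crossed products by automorphisms with the tracial Rokhlin property*, arXiv:math/0409168.
- [R] M. Rørdam, *The stable and the real rank of $\mathcal Z$-absorbing C\*-algebras*, Internat. J. Math. 15 (2004).
- [Sa] Y. Sato, *The Rohlin property for automorphisms of the Jiang–Su algebra*, J. Funct. Anal. 259 (2010).
- [Sz] G. Szabó, *Actions of certain torsion-free elementary amenable groups on strongly self-absorbing C\*-algebras*, arXiv:1807.03020.
- [TW] A. Toms, W. Winter, *$\mathcal Z$-stable ASH algebras*, Canad. J. Math. 60 (2008).
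- [W] Q. Wang, *Tracial Rokhlin property for actions of amenable groups on C\*-algebras*, arXiv:1410.8170.
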